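\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}{Question}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\voct}{v_{\mathrm{oct}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Right-angled tiling links and sharp volume bounds in thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the hyperbolic volume of a link in a thickened surface in terms of its crossing number $c$ and the Euler characteristic $\chi<0$ of the surface. The bound is attained exactly by the alternating links coming from tilings by regular right-angled polygons. It grows like $\voct c+\pi|\chi|\log c$, where the previous bound was $2\voct c$, and a logarithmic term is necessary. We deduce the conjecture of Adams, Calderon and Mayer on the maximal volume density in a fixed genus, find the maximum for orientable surfaces as well, and show that in a fixed genus the volume densities have no accumulation point above $\voct$.
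\end{abstract}

\maketitle

\section{Introduction}

A diagram of a hyperbolic link limits the volume of its complement. In $S^3$, each crossing accounts for at most $\voct\approx3.66386$, the volume of the regular ideal octahedron. We study the corresponding problem in $S\times I$, where $S$ is a closed connected surface, possibly non-orientable, of Euler characteristic $\chi<0$ and genus $g=(2-\chi)/2$. A link $L\subset S\times I$ is \emph{hyperbolic} if $M=(S\times I)\setminus L$ has a complete hyperbolic metric of finite volume with totally geodesic boundary. We write $\vol(L)$ for this volume, $c(L)$ for the least number of crossings in a diagram on $S$, and $\DD(L)=\vol(L)/c(L)$ for the \emph{volume density}.

In \cite{ACM}, Adams, Calderon and Mayer assemble the complements of alternating tiling links from symmetric bipyramids. For example, suppose that a diagram is alternating and that all its faces are disks with the same number $n$ of sides. We call it a \emph{right-angled tiling diagram}, since it is a quotient of the $n.n.n.n$ tiling of $\mathbb H^2$. The complement then consists of one copy per face of the truncated right-angled $n$-bipyramid $B_n^\square$. They also show that $\vol(L)\le2\voct c(L)$ for every hyperbolic link, and that volume densities are dense in $[0,2\voct]$ when all genera are taken together. Later upper bounds, such as that of Kalfagianni and Purcell \cite{KP}, concern the twist number. We know of no improvement in terms of the crossing number.

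Our main theorem makes the volume formula for right-angled tiling links the equality case of an inequality valid for all hyperbolic links. Set
\[\Phi(\delta)=\voct+2\int_0^\delta\log\cot\frac t2\,dt,\qquad 0\le\delta\le\frac\pi2 .\]
This function is concave and increases from $\voct$ to $2\voct$.

\begin{maintheorem}\label{main}
If a hyperbolic link $L\subset S\times I$ has a diagram with $c$ crossings, then $c>|\chi|$ and
\[\vol(L)\le c\,\Phi\Big(\frac{\pi|\chi|}{2c}\Big)<\voct\,c+\pi|\chi|\Big(1+\log\frac{4c}{\pi|\chi|}\Big).\]
The first inequality is an equality if and only if the diagram is a right-angled tiling diagram.
\end{maintheorem}

The coefficient of the logarithm cannot be lowered by more than the factor $1-\pi/30>0.89$, even on a fixed surface.

\begin{maintheorem}\label{lower}
There is an absolute constant $K$ such that, for every orientable $S$ and every odd $m\ge1$, some hyperbolic link $L\subset S\times I$ has a diagram with $c=5|\chi|m^2$ crossings and
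\[\vol(L)\ge\voct\,c+\Big(1-\frac\pi{30}\Big)\pi|\chi|\log\frac c{|\chi|}-K|\chi| .\]
\end{maintheorem}

Conjecture 5.6 of \cite{ACM} says that the largest volume density in genus $g$ is $\beta_g=\vol(B^\square_{8g-4})/(2g-1)$, attained on a non-orientable surface. (It appeared as a proposition in the earlier preprint \cite{early}.) Question 1 of \cite{ACM} asks whether the densities in genus $g$ are dense in $[0,\beta_g]$. We prove the conjecture, settle the orientable case, and answer the question in the negative.

\begin{maintheorem}\label{density}
Fix $S$, and consider the hyperbolic links in $S\times I$.
\begin{enumerate}
\item If $S$ is non-orientable, the maximal volume density is $\beta_g$.
\item If $S$ is orientable, the maximal volume density is $\vol(B^\square_{4g})/g$, which is less than $\beta_g$.
\item For each $\epsilon>0$, only finitely many links, up to homeomorphism of $S\times I$, have density at least $\voct+\epsilon$. If $S$ is orientable, the densities greater than $\voct$ form an infinite sequence decreasing to $\voct$.
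\end{enumerate}
The maximizers in \textup{(1)} and \textup{(2)} are exactly the links having a right-angled tiling diagram with one face and with two faces, respectively.
\end{maintheorem}

In genus $2$ the two maxima are approximately $7.0470$ and $6.6754$.

\para{Outline}
Section \ref{sec:decomp} cuts the link complement into tetrahedra and straightens them. If all of them were positively oriented, the bound would follow by averaging, because volume is a concave function of the dihedral angles \cite{Rivin,Schlenker}; compare \cite{FM}. In general they overlap, and the total area of their truncation faces is no longer controlled by Gauss--Bonnet. We therefore count a collar of $\partial M$ once, and estimate each tetrahedron only outside this collar. The sharp estimate needed is Proposition \ref{key} in Section \ref{sec:poly}. Theorems \ref{main} and \ref{lower} are proved in Section \ref{sec:vol}, and Theorem \ref{density} in Section \ref{sec:density}.

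\section{Decompositions of link complements}\label{sec:decomp}

In this section we recall the triangulation of $M$ associated to a diagram, and show that after straightening, its positively oriented tetrahedra cover $M$ (Lemma \ref{straight}). Throughout, $L$ is hyperbolic. The universal cover $\widetilde M\subset\mathbb H^3$ is a convex set bounded by planes. Since $\partial M$ is compact, distinct boundary planes are at positive distance, and no parabolic point lies in the closure of a boundary plane.

\subsection{Wedges from diagrams}

\begin{lem}\label{cellular}
In every diagram of $L$, all faces are disks, and each component has both an overcrossing and an undercrossing. In particular, a diagram with $c$ crossings has $f=c+\chi\ge1$ faces.
\end{lem}

\begin{proof}
A face which is not a disk contains a simple closed curve bounding no disk in that face. If the curve bounds a disk in $S$, then a ball contains some components of $L$ and misses the others, so $M$ is reducible. Otherwise the vertical annulus over the curve gives a nontrivial element of $\pi_1M$ preserving two boundary planes. Both are impossible. A component without undercrossings, or without overcrossings, has a longitude homotopic into $\partial M$. This is impossible because a longitude is parabolic.
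\end{proof}

We cut each octahedron of the decomposition in \cite[Section 2.3]{ACM} into four tetrahedra, called \emph{wedges}. Here is a direct description. Join the center of each face to the midpoints of its sides. This cuts $S$ into $4c$ quadrilaterals, and $M$ into the $4c$ pieces lying over them. Shrink $S\times\{1\}$ and $S\times\{0\}$ to vertices $v_+$ and $v_-$, and shrink the components of $L$ to vertices. The link divides the wall over each half-edge of the diagram into a triangle and a bigon. The bigons line up along overarcs and underarcs, and by Lemma \ref{cellular} they form no closed chain. Collapsing them turns each piece into a tetrahedron whose vertices are $v_+$, $v_-$ and the two strands of a crossing.

We will use three kinds of edges.
\begin{itemize}
\item A face with $n$ sides gives a \emph{face edge} from $v_+$ to $v_-$, surrounded by $n$ wedges.
\item A crossing gives a \emph{crossing edge} between its strands, surrounded by four wedges.
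\item An edge of the diagram which passes under at both ends gives an \emph{exceptional edge}, running vertically from its midpoint to $v_+$. This edge meets no bigon, so it is surrounded by four distinct wedges. Likewise, an edge passing over at both ends gives an exceptional edge to $v_-$.
\end{itemize}
Each wedge has one face edge and one crossing edge, and they are opposite. Counting ends of edges shows that the two types of exceptional edge are equally numerous. Thus a non-alternating diagram has both types.

\subsection{Straightening}

Let $S$ be orientable. We apply Thurston's straightening procedure \cite[Chapter 6]{Th}, in the hyperboloid model. Each vertex of a lifted wedge is either a boundary plane, which we represent by its outward unit normal, or a parabolic point, which we represent by a future light-like vector. Vectors representing distinct planes or points have negative inner product, and each such vector has negative inner product with every interior point of $\widetilde M$.

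The \emph{straightened wedge} is the intersection of $\widetilde M$ with the convex cone on its four vectors. Ordering the vertices by the orientation of $M$, we call the wedge \emph{positive}, \emph{flat} or \emph{negative} according to the sign of their determinant, with the convention that positive means that straightening preserves orientation. In particular, a wedge whose parabolic points coincide is flat. By the signs of the inner products, a straightened wedge meets no boundary plane other than its own two. If it is not flat, it is therefore a tetrahedron with two ideal vertices and two ultra-ideal vertices, truncated along ultraparallel planes. We call any such polyhedron a \emph{geometric wedge}.

\begin{lem}\label{straight}
The images of the positive wedges cover $M$ up to a set of measure zero. If all wedges are positive, then their truncation triangles have total area $4\pi|\chi|$, and the angle sum around each edge is a positive multiple of $2\pi$.
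\end{lem}

\begin{proof}
Choose one lift of each wedge. Its straightening maps properly to $M$, being compact apart from its two ends at parabolic points. For generic $z\in M$, let $d(z)$ count with signs the preimages of $z$ in these $4c$ straightened wedges. In the boundary of their signed sum, the faces other than truncation triangles cancel in pairs. The faces of a flat wedge sum to zero almost everywhere, so such wedges may be omitted. The truncation triangles lie in $\partial M$. Hence $d$ is constant almost everywhere.

Near a generic point of a boundary plane $P$, the number $d$ is the signed count of truncation triangles containing that point. The topological wedges triangulate $P$, and straightening these triangles defines a map $P\to P$ commuting with the stabilizer of $P$. The induced map of the closed boundary surface is homotopic to the identity along geodesics, so it has degree one. Thus $d=1$. This proves the covering statement, and also the area statement, since $\partial M$ has area $4\pi|\chi|$. Finally, if all wedges are positive, those around an edge follow one another in the same direction and close up.
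\end{proof}

\section{Hyperbolic half-wedges}\label{sec:poly}

We now cut a geometric wedge into two pieces, each determined by a truncation triangle. We compute the volume of a piece (Lemma \ref{formula}), and then bound the part of that volume lying far from the truncation plane (Proposition \ref{key}).

\subsection{Half-wedges and their volumes}

Let $T$ be a triangle in a plane $P\subset\mathbb H^3$, with vertices $a,p',q'$ and corresponding angles $A,B,C$. Its \emph{legs} $ap'$ and $aq'$ have lengths $\rho_1$ and $\rho_2$, and its \emph{base} $p'q'$ has length $b$. Put
\[x=\tfrac12\operatorname{area}(T),\qquad y=A+x,\qquad\Theta=x+y=\pi-B-C .\]
The half-side formulas of hyperbolic trigonometry give
\begin{equation}\label{trig}
\tanh\frac{\rho_1}2\tanh\frac{\rho_2}2=\frac{\sin x}{\sin y},\qquad
\sinh^2\frac b2=\frac{\sin x\sin y}{\sin B\sin C}.
\end{equation}

Let $p,q$ be the endpoints of the normal rays at $p',q'$ on one side of $P$. In the upper half-space model, take the normal ray at $a$ to run up the vertical axis, so that $P$ is a hemisphere of some radius $R$ about $0$. Scale and rotate so that $q=1/p$ in $\mathbb C$. Then
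\begin{equation}\label{coords}
R/|p|=\tanh(\rho_1/2),\qquad R/|q|=\tanh(\rho_2/2),\qquad R^2=\sin x/\sin y<1 .
\end{equation}
Let $o$ be the point of the axis at Euclidean height $1$. The \emph{half-wedge} $W(T)$ is the convex hull of $T$ and the triangle $opq$, which we call its \emph{top}.

The half-turn $\sigma(z)=1/z$ fixes $o$ and exchanges $p$ and $q$. The union $W(T)\cup\sigma W(T)$ is the geometric wedge spanned by $p,q,P,\sigma P$. Its edges from $p$ to $P$ and to $\sigma P$ have angles $B$ and $C$, so its angle along $pq$ is $\Theta$. Therefore \emph{the dihedral angle of $W(T)$ along $pq$ is $\Theta/2$}.

\begin{lem}\label{halves}
A geometric wedge with truncation triangles $T_1,T_2$ is the union of $W(T_1)$ and $W(T_2)$ along their tops. Its dihedral angle along the edge joining the ideal vertices is $D=(\Theta_1+\Theta_2)/2$.
\end{lem}

\begin{proof}
Make the truncation planes hemispheres about $0$. The ideal vertices $p,q$ lie between them. After normalizing so that $q=1/p$, the point $o$ also lies between them. Now cut along $opq$.
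\end{proof}

Let $\Lambda(\theta)=-\int_0^\theta\log|2\sin t|\,dt$. The next formula is a limiting case of one of Springborn \cite{Spr}; we include a derivation.

\begin{lem}\label{formula}
We have $2\vol W(T)=Z(B,C,x,y)$, where $Z=\Lambda(B)+\Lambda(C)+\Lambda(x)+\Lambda(y)$. The function $Z$ is concave on the simplex of nonnegative quadruples with sum $\pi$.
\end{lem}

\begin{proof}
Measure the edge lengths of $W(T)\cup\sigma W(T)$ using horoballs at $p,q$ exchanged by $\sigma$, and label each length by its dihedral angle. By \eqref{coords} and the law of sines,
\[\ell_A=\log\frac{\sin y}{\sin x},\qquad\ell_B-\ell_C=\log\frac{\sinh\rho_2}{\sinh\rho_1}=\log\frac{\sin B}{\sin C},\]
and the quadrilateral $pp'q'q$ gives $\ell_\Theta-\ell_B-\ell_C=\log\sinh^2(b/2)$. By Schl\"afli's formula, the differential of the volume is
\[-\tfrac12\big(\ell_A\,dA+(\ell_\Theta-\ell_B-\ell_C)\,d\Theta+(\ell_B-\ell_C)(dB-dC)\big),\]
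which equals $dZ$ by \eqref{trig}. As $x\to0$ the wedge tends to an ideal tetrahedron, of volume $\Lambda(A)+\Lambda(B)+\Lambda(C)$. This fixes the constant.

Since $\Lambda(\Theta)+\Lambda(\pi-\Theta)=0$, the function $Z$ is the sum of the volumes of the ideal tetrahedra with angles $(B,C,\Theta)$ and $(x,y,\pi-\Theta)$. Both are concave in the angles \cite{Rivin}.
\end{proof}

Put $z_\delta=(\frac\pi4,\frac\pi4,\frac\delta2,\frac\pi2-\frac\delta2)$. Differentiating in $\delta$ and using $\voct=8\Lambda(\pi/4)$ gives the first of the identities
\begin{equation}\label{phi}
\Phi(\delta)=4Z(z_\delta),\qquad\vol(B_n^\square)=\frac n4\,\Phi\Big(\frac\pi2-\frac{2\pi}n\Big).
\end{equation}
The second holds because $B_n^\square$ consists of $2n$ half-wedges with $A=2\pi/n$ and $B=C=\pi/4$.

\subsection{Volume outside a collar}

Fix $0<k<1$. Define $s>r>0$ by
\[k=e^{-2s},\qquad s=r+\sinh r\cosh r=2\int_0^r\cosh^2t\,dt,\]
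and for $0\le\theta\le\pi$ set
\begin{equation}\label{psi}
\Psi(\theta)=\int_0^\theta\log\left|\frac{1+ke^{it}}{1-e^{it}}\right|dt
=2\Lambda(\theta/2)-\sum_{n\ge1}\frac{(-k)^n\sin n\theta}{n^2}.
\end{equation}

\begin{lem}\label{concave}
The function $\Psi$ is strictly concave and nonnegative. It is maximal at $\theta_*=\arccos\frac{1-k}2$, and $3\Psi(\theta_*)<4\Psi(\pi/2)$.
\end{lem}

\begin{proof}
The derivative $\Psi'(\theta)=\frac12\log\frac{1+k^2+2k\cos\theta}{2-2\cos\theta}$ is strictly decreasing and vanishes at $\theta_*\in(\pi/3,\pi/2)$. Also $\Psi(0)=\Psi(\pi)=0$. Concavity on $[\theta_*,\pi]$ gives $\Psi(\pi/2)\ge\frac{\pi/2}{\pi-\theta_*}\Psi(\theta_*)>\frac34\Psi(\theta_*)$.
\end{proof}

\begin{prop}\label{key}
The set of points of $W(T)$ at distance at least $r$ from $P$ has volume at most $\frac12\Psi(\Theta)$. Equality implies $B=C$ and $\sin x=k\sin y$.
\end{prop}

\begin{proof}
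We write this volume $V$ as a flux through $\partial T$, and estimate the legs and the base separately.

\para{The height function}
For $z\in T$, let $h(z)>0$ be the distance from $z$ to the top along the normal ray, and put $\lambda=\tanh h$. In the hyperboloid model, $\lambda$ is the restriction to $P$ of a linear functional. Thus its Hessian is $\lambda$ times the metric. It follows that $\Delta\lambda=2\lambda$, that $\lambda''=\lambda$ along each geodesic, that the normal derivative of $\lambda$ is constant along each geodesic, and that $|\nabla\lambda|^2-\lambda^2$ is constant. Since $\lambda(p')=\lambda(q')=1$, we may write
\[|\nabla\lambda|^2=\lambda^2+\kappa^2-1,\]
where $\kappa$ is the length of the gradient at $p'$ and at $q'$.

Along the base, $\lambda$ is strictly convex with equal end values, so it decreases on leaving either end. In particular $\kappa>0$. By reflection symmetry, the gradient at $p'$ lies in the plane through $pp'$ perpendicular to the top. In a horosphere at $p$, this plane, the top, and the face $pp'q'q$ cut out a right triangle with angle $\Theta/2$ at $pq$. Hence $-\nabla\lambda(p')$ makes the angle $\pi/2-\Theta/2=(B+C)/2$ with the base, on the side of $T$. The same holds at $q'$.

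Define $h_0\ge0$ by $\cosh h_0=\max(1,1/\kappa)$, and put $h_1=\max(h_0,r)$. Since $|\nabla\lambda|^2\ge0$, we have $h\ge h_0$ on $T$. Define a function $N$ on $[0,1)$ by
\[N(\tanh h)=\begin{cases}\frac12\big((h-s)\tanh h-(h_1-s)\tanh h_1\big),&h\ge h_1,\\ 0,&h\le h_1.\end{cases}\]
For $h>h_1$ we have
\[N'(\tanh h)=\tfrac12(h+\sinh h\cosh h-s)=\int_r^h\cosh^2t\,dt .\]
So $N$ is convex and nonnegative, and $N(\lambda)/\lambda$ is nondecreasing. A point of $T$ with $h<h_1$ has $h<r$, and therefore $V=\int_TN'(\lambda)$. The vector field
\[X=\frac{N(\lambda)}{\lambda^2+\kappa^2-1}\,\nabla\lambda\]
has divergence $N'(\lambda)$. It is bounded near a critical point of $\lambda$, where $h=h_0$, and it grows only logarithmically at $p'$ and $q'$. Thus $V$ is the outward flux of $X$ through $\partial T$.

\para{The legs}
Assume by symmetry that $B\ge C$, so that $\rho_1\le\rho_2$, and put $\psi=(B-C)/2$. At distance $\rho$ from the base vertex, $\lambda$ takes the same value $\cosh\rho-\kappa\cos\psi\sinh\rho$ on either leg. Its outward normal derivative is $\kappa\sin\psi$ on $ap'$ and $-\kappa\sin\psi$ on $aq'$. The total flux through the legs is therefore
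\begin{equation}\label{legs}
-\kappa\sin\psi\int_{\rho_1}^{\rho_2}\frac{N(\lambda)}{\lambda^2+\kappa^2-1}\,d\rho\le0 .
\end{equation}

\para{The base}
Here the outward normal derivative is $\nu=\kappa\cos(\Theta/2)$. Define $\beta$ by $\tan\beta=\lambda'/\nu$, where the prime denotes differentiation in arclength. Then $\beta$ increases from $-\Theta/2$ to $\Theta/2$, and $\beta'=\nu\lambda/|\nabla\lambda|^2$. So the flux through the base is $\int N(\lambda)/\lambda\,d\beta$.

Since $|\nabla\lambda|=\nu/\cos\beta$, on the base we have
\[\cosh h=\frac1{\kappa\gamma},\qquad\text{where }\ \gamma=\Big(1-\frac{\cos^2(\Theta/2)}{\cos^2\beta}\Big)^{1/2}.\]
For fixed $\beta$, define $Y(\tau)\geq\tau\geq 0$ by $\cosh Y(\tau)=(\cosh\tau)/\gamma$. Then $h\le Y(h_1)$. Moreover
\[Y'(\tau)=\frac{\tanh\tau}{\tanh Y(\tau)}=\frac{\sinh\tau}{\sqrt{\sinh^2\tau+1-\gamma^2}},\]
so $Y$ is strictly convex. The monotonicity of $N(\lambda)/\lambda$, followed by this convexity, gives
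\begin{equation}\label{base}
\frac{N(\lambda)}\lambda\le\frac12\big(Y(h_1)+Y'(h_1)(s-h_1)-s\big)\le\frac12\big(Y(s)-s\big).
\end{equation}
Hence $V\le\frac12J(s)$, where $J(s)=\int_{-\Theta/2}^{\Theta/2}(Y(s)-s)\,d\beta$.

\para{Evaluating the integral}
Integrating $Y'(s)$ with $\sin\beta$ as the variable, we find
\[J'(s)=2\arctan\Big(\tanh s\tan\frac\Theta2\Big)-\Theta=-2\arg\big(1+e^{-2s}e^{i\Theta}\big).\]
By \eqref{psi}, this is also the derivative of $\Psi(\Theta)$ with respect to $s$. Since $\gamma^2=\sin(\frac\Theta2+\beta)\sin(\frac\Theta2-\beta)/\cos^2\beta$,
\[\lim_{s\to\infty}J(s)=-\int_{-\Theta/2}^{\Theta/2}\log\gamma\,d\beta=\Lambda(\Theta)+2\Lambda\Big(\frac{\pi-\Theta}2\Big)=2\Lambda\Big(\frac\Theta2\Big).\]
This is also the limit of $\Psi(\Theta)$. So $J(s)=\Psi(\Theta)$, which proves the inequality.

\para{Equality}
Equality in \eqref{base} forces $h_1=s$, and so $h_0=s$ because $r<s$. Then $N(\lambda)>0$ away from the critical point of $\lambda$, and equality in \eqref{legs} forces $B=C$. Now $\nabla\lambda$ is tangent to both legs, so it vanishes at $a$. Thus $s=h(a)=-\log R$, and \eqref{coords} gives $\sin x=k\sin y$.
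\end{proof}

\section{Bounding volumes of links}\label{sec:vol}

In this section we sum Proposition \ref{key} over the wedges of a diagram to prove Theorem \ref{main}. We then construct the links of Theorem \ref{lower}.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to the orientation cover doubles $\vol(L)$, $c$ and $\chi$, and does not affect whether the diagram is a right-angled tiling diagram. So let $S$ be orientable. By Lemma \ref{cellular}, $c>|\chi|$, so $\delta=\pi|\chi|/(2c)$ lies in $(0,\pi/2)$. Take $k=\tan(\delta/2)$, and define $r,s,\Psi$ accordingly. Then
\begin{equation}\label{legendre}
4\delta s+4\Psi(\pi/2)=\Phi(\delta).
\end{equation}
Indeed, both sides tend to $\voct$ as $\delta\to0$. Since $\partial_s\Psi(\pi/2)=-2\arctan k=-\delta$, both have derivative $4s=2\log\cot(\delta/2)$ in $\delta$.

\para{The inequality}
The $r$-neighborhood of $\partial M$ is covered by normal geodesics of length at most $r$. Whether or not it is an embedded collar, its volume is therefore at most $4\pi|\chi|\cdot s/2=4c\delta s$. By Lemma \ref{straight}, almost all of the rest of $M$ is covered by points of positive wedges at distance at least $r$ from both truncation planes. By Lemma \ref{halves}, Proposition \ref{key} and the concavity of $\Psi$,
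\begin{equation}\label{sum}
\vol(L)\le4c\delta s+\sum\frac{\Psi(\Theta_1)+\Psi(\Theta_2)}2\le4c\delta s+\sum\Psi(D).
\end{equation}
Here the sums run over the positive wedges, and $D$ is the angle at the crossing edge.

Group the wedges by crossing. If all four at a crossing are positive, the sum of their angles $D$ is a positive multiple of $2\pi$ smaller than $4\pi$. So it is $2\pi$, and they contribute at most $4\Psi(\pi/2)$. Otherwise the crossing contributes at most $3\Psi(\theta_*)<4\Psi(\pi/2)$. By \eqref{legendre}, $\vol(L)\le c\,\Phi(\delta)$. The second inequality of the theorem follows from $\cot(t/2)<2/t$.

\para{The case of equality}
Suppose that $\vol(L)=c\,\Phi(\delta)$. Then all wedges are positive. By strict concavity every half-wedge has $\Theta=\pi/2$, and each gives equality in Proposition \ref{key}. Hence $B=C=\pi/4$ and $\tan x=k$, so $A=\pi/2-\delta$. An exceptional edge would have angle sum $\pi$, contradicting Lemma \ref{straight}. So the diagram is alternating. The angle sums at the $f$ face edges are each at least $2\pi$, and their total is $4cA=2\pi(c+\chi)=2\pi f$. So every face has exactly $2\pi/A$ sides.

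Conversely, a right-angled tiling diagram with $n$-sided faces has $f=4c/n$, and hence $\delta=\pi/2-2\pi/n$. By \cite[Theorem 4.4]{ACM}, its link is hyperbolic with volume $f\vol(B_n^\square)$. This equals $c\,\Phi(\delta)$ by \eqref{phi}.
\end{proof}

\begin{coro}\label{tiling}
On any $S$, the link of a right-angled tiling diagram with $n$-sided faces is hyperbolic and has density $\Phi(\pi/2-2\pi/n)=4\vol(B_n^\square)/n$.
\end{coro}

\begin{proof}
If $S$ is non-orientable, the deck involution of the orientation cover permutes the bipyramids isometrically, so the hyperbolic structure descends. The function $c\mapsto c\,\Phi(\pi|\chi|/(2c))$ is strictly increasing, because $\Phi$ is concave and $\Phi(0)>0$. By Theorem \ref{main}, the link therefore has no diagram with fewer crossings.
\end{proof}

\subsection{The logarithmic term}

We compare a link complement with a right-angled polyhedron by cutting along both checkerboard surfaces. This method is due to Champanerkar, Kofman and Purcell \cite{CKP}, who used it in $S^3$.

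We use the following standard consequence of Thurston's hyperbolization theorem for Haken manifolds and the cutting inequality of Agol, Storm and Thurston \cite[Theorem 9.1]{AST}, both applied after doubling along any remaining boundary.

\begin{thm}[Thurston; Agol--Storm--Thurston]\label{glue}
Let $M_0$ be a possibly disconnected hyperbolic $3$-manifold of finite volume with totally geodesic boundary. Glue a union of its boundary components, including all the noncompact ones, to itself by a fixed-point-free involution. If the result $M_1$ is orientable, then it is hyperbolic with totally geodesic boundary, and $\vol(M_1)\ge\vol(M_0)$.
\end{thm}

Write $\zeta(\Theta,A)=Z(\frac{\pi-\Theta}2,\frac{\pi-\Theta}2,\frac{\Theta-A}2,\frac{\Theta+A}2)$, which is twice the volume of a half-wedge with $B=C$.

\begin{lem}\label{test}
Let $S$ be orientable, and let $L$ have an alternating diagram whose faces are disks with at least four sides. Assign angles $0<A<\Theta<\pi$ to each side of each face. Suppose that the angles $A$ of each face sum to $2\pi$, and that the two angles $\Theta$ at each edge sum to $\pi$. Then $L$ is hyperbolic and $\vol(L)\ge\sum\zeta(\Theta,A)$.
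\end{lem}

\begin{proof}
By Bobenko and Springborn \cite[Theorem 3]{BS}, there is a hyperbolic metric on $S$ in which the faces are inscribed in circles, with adjacent circles orthogonal, provided that every nonempty set $F'$ of faces is incident to more than $2|F'|$ edges. Here this holds. The faces in $F'$ have at least $4|F'|$ sides, and each edge is counted at most twice. If $F'$ is a proper subset, some edge is counted only once. If not, some face has more than four sides, since $\chi<0$.

Join the center of each circle to the vertices of its face, and erect a half-wedge on each of the resulting isosceles triangles, with $a$ at the center. Call the union $\PP$. The tops over one face are coplanar, as each is perpendicular to the normal ray at the same point $o$. Orthogonality of the circles says that the base angles on the two sides of an edge sum to $\pi/2$. So the two angles $\Theta$ sum to $\pi$, and $\PP$ has right dihedral angles.

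By Lemma \ref{formula}, $2\vol(\PP)$ is the value of $\sum\zeta$ at the angles of $\PP$. By \eqref{trig}, at these angles
\[\partial\zeta/\partial A=\log\tanh(\rho_1/2),\qquad\partial\zeta/\partial\Theta=-\log\sinh(b/2).\]
The first depends only on the face, and the second only on the edge. The angles of $\PP$ are thus a critical point of the concave function $\sum\zeta$ under the stated constraints, and hence a maximum. It remains to show that $L$ is hyperbolic with $\vol(L)\ge2\vol(\PP)$.

Color the faces black and white in checkerboard fashion. Topologically, $M$ is obtained from two copies of $\PP$ by gluing corresponding faces with a rotation. Each edge class contains four edges, and the colors alternate around it; see \cite{HP} or \cite[Lemma 2.10]{ACM}. Let $M'$ be the result of gluing only the white faces. The double of $\PP$ along its black faces has totally geodesic boundary. Two copies of it, glued along the doubled white faces, form the double of $M'$ along its black boundary. By Theorem \ref{glue}, this double is hyperbolic with volume at least $4\vol(\PP)$. Mostow--Prasad rigidity, applied to the doubling involution, shows that $M'$ is hyperbolic with totally geodesic boundary and volume at least $2\vol(\PP)$. Now glue the black faces and apply Theorem \ref{glue} again.
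\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
All implied constants below are absolute. By \cite{EEK}, $S$ has a cell decomposition into pentagons meeting five at a vertex. Its medial graph is checkerboard colorable, and so carries a right-angled tiling diagram with pentagonal faces and $5|\chi|$ crossings. Replace each strand by $m$ parallel strands, and each crossing by an $m\times m$ alternating weave whose corner crossings agree with the original one. Since $m$ is odd, the new diagram is alternating. It has $c=5|\chi|m^2$ crossings, and all new faces are quadrilaterals. Put $\delta_0=\pi/10$ and $\delta=\pi|\chi|/(2c)=\delta_0/m^2$.

\para{Choosing the angles}
Build $S$ from Euclidean squares of side $m$, one centered at each original crossing, so that the new diagram consists of the lines with a half-integer coordinate. The cone points are the centers of the pentagons, and a face with $n$ sides has area $n/4$. Cut each square into four copies of $[0,m/2]^2$, with a cone point at the origin. On each of these $20|\chi|$ quadrants define
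\[\xi(z)=\frac{\delta_0}2\Big(\frac4{m^2}-\frac1{\|z\|^2}\Big)z,\qquad\|z\|=\max(z_1,z_2).\]
This field is tangent to the two sides through the origin and vanishes on the other two. It is continuous on $S$ away from the cone points, has divergence $4\delta$, and sends flux $5\delta_0=\pi/2$ into each cone point. So its flux out of a face with $n\in\{4,5\}$ sides is $2\pi-n(\pi/2-\delta)$.

To a side of a face, with outward flux $j$, assign
\[\Theta=\pi/2+j,\qquad A=\pi/2-\delta+j .\]
Each coordinate of $\xi$ has size at most $\delta_0/(2\|z\|)$, and $\|z\|\ge1/2$ on the diagram. Thus $|j|\le\delta_0$, and the hypotheses of Lemma \ref{test} hold.

\para{Estimating the sum}
By \eqref{phi} and Taylor's theorem, the two terms of $\sum\zeta$ belonging to one edge add up to
\[\sum_\pm\Big(2\Lambda\big(\tfrac\pi4\mp\tfrac j2\big)+\Lambda\big(\tfrac\delta2\big)+\Lambda\big(\tfrac\pi2-\tfrac\delta2\pm j\big)\Big)=\frac{\Phi(\delta)}2-\frac{j^2}2+O(\delta j^2+j^4).\]
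There are $2c$ edges. Since $j=O(\|z\|^{-1})$, the error terms sum to $O(|\chi|)$.

By Cauchy--Schwarz, $j^2$ is at most the integral over the edge of the squared normal component of $\xi$. Summing over the edges gives Riemann sums for the integrals of the squared coordinates of $\xi$. These functions have gradient $O(\|z\|^{-3})$. So one quadrant contributes to $\sum j^2$ at most
\[\frac{\delta_0^2}4\int_{1/2\le\|z\|\le m/2}\frac{z_1^2+z_2^2}{\|z\|^4}\,dz+O(1)=\frac23\delta_0^2\log m+O(1).\]
Lemma \ref{test} now gives
\[\vol(L)\ge c\,\Phi(\delta)-\frac{\pi^2}{30}|\chi|\log m^2-O(|\chi|).\]
Finally, $c\,\Phi(\delta)=\voct c+\pi|\chi|\log m^2+O(|\chi|)$ and $m^2=c/(5|\chi|)$.
\end{proof}

\section{Volume density in a fixed thickened surface}\label{sec:density}

We now prove Theorem \ref{density}, and end with two questions. Theorem \ref{main} allows the highest densities for diagrams with a single face. On an orientable surface such diagrams are never alternating, and we first measure the volume that this costs.

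\begin{lem}\label{gap}
Let $S$ be orientable. If a hyperbolic link $L$ has a diagram with $c=2g-1$ crossings, and $\delta=\pi|\chi|/(2c)$, then $\vol(L)<c\,\Phi(\delta)-1.15$.
\end{lem}

\begin{proof}
The diagram has one face. If it were alternating, directing each edge from its undercrossing to its overcrossing would orient the boundary of that face coherently. Each edge would then be traversed twice in the same direction, and $S$ would be non-orientable. So there are exceptional edges of both types. Also $\delta\ge\pi/3$, so $k=\tan(\delta/2)\ge1/\sqrt3$.

\para{Some wedge is not positive}
By \eqref{psi}, $\Psi(\pi/2)\ge\voct/4+k-k^3/9>1.47$. By concavity,
\[\Psi(\theta_*)-\Psi(\pi/2)\le|\Psi'(\pi/2)|\Big(\frac\pi2-\theta_*\Big)=\frac12\log\Big(\frac2{1+k^2}\Big)\arcsin\frac{1-k}2<0.05 .\]
So in \eqref{sum} one crossing falls short of $4\Psi(\pi/2)$ by at least $4\Psi(\pi/2)-3\Psi(\theta_*)>1.32$.

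\para{All wedges are positive}
Consider the quadruples $w=(B,C,x,y)$ of the $8c$ half-wedges. The average of $x$ is $\delta/2$, by Lemma \ref{straight}. The average of $x+y$ is $\pi/2$, since each crossing edge has angle sum $2\pi$. So $x$, $y$ and $B+C$ average to their values at $z_\delta=(z_1,z_2,z_3,z_4)$. The amount by which $Z$ lies below its tangent plane at $z_\delta$ is
\[E(w)=\sum_{i=1}^4\int_{z_i}^{w_i}\log\frac{\sin t}{\sin z_i}\,dt .\]
On the simplex, $E$ is nonnegative, convex, and symmetric in $B$ and $C$. The linear terms cancel on summing, so Lemmas \ref{straight} and \ref{formula} give
\[\vol(L)\le\tfrac12\sum Z(w)=c\,\Phi(\delta)-\tfrac12\sum E(w).\]

Choose one exceptional edge of each type. Each has angle sum $2\pi$, as it lies in only four wedges. Their ends on $\partial M$ belong to eight distinct truncation triangles, and we label these so that $B$ is the angle at the exceptional edge. The mean $w$ of the eight quadruples has $w_1=\pi/2$ and $w_2+w_3+w_4=\pi/2$. By convexity, $\vol(L)\le c\,\Phi(\delta)-4E(w)$.

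The first term of $E(w)$ is $\Lambda(\pi/4)-\frac\pi8\log2$. For $i\ge2$, put $d_i=\max(z_i-w_i,0)$, so that $\sum d_i\ge\pi/4$. Both $w_i$ and $z_i$ lie in $[0,\pi/2]$, and the derivative of the cotangent is at most $-1$. Hence the $i$th term is at least $\frac12d_i^2\cot z_i+\frac16d_i^3$. Moreover, $\sum_{i\ge2}\tan z_i=1+k+1/k\le1+4/\sqrt3$. By Cauchy--Schwarz and the convexity of the cube,
\[E(w)\ge\Lambda\Big(\frac\pi4\Big)-\frac\pi8\log2+\frac{(\pi/4)^2}{2(1+4/\sqrt3)}+\frac{(\pi/4)^3}{54}>0.1857+0.0931+0.0089 .\]
Thus $4E(w)>1.15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
Theorem \ref{main} gives $c(L)\ge2g-1$ and
\begin{equation}\label{dens}
\DD(L)\le\Phi\Big(\frac{\pi(g-1)}{c(L)}\Big),
\end{equation}
with equality exactly for links with a right-angled tiling diagram. The right side is strictly decreasing in $c(L)$. By \eqref{phi}, it equals $\beta_g$ when $c(L)=2g-1$, and $\vol(B_{4g}^\square)/g$ when $c(L)=2g$.

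\para{Non-orientable surfaces}
By Corollary \ref{tiling}, it suffices to find an alternating diagram with one face. Let $G$ be a directed cycle of length $c=2g-1$ with every edge doubled. Form a second directed graph, whose vertices are the edges of $G$ and whose arrows are the pairs of consecutive edges. It is connected, and all its in-degrees and out-degrees are $2$, so it has an Euler circuit. This is a closed directed walk in $G$, of length $4c$, using each pair of consecutive edges once.

Attach a $4c$-gon along this walk. Each edge of $G$ is used twice, in the same direction. The link of each vertex is a $4$-cycle, in which the two incoming edges are opposite. We obtain a closed non-orientable surface with Euler characteristic $1-c=\chi$. Declaring the incoming edges to form the overstrand at each vertex makes $G$ an alternating diagram with one face.

\para{Orientable surfaces}
Take the standard cell decomposition of $S$ with one vertex and one face. Its medial graph is checkerboard colorable with two $4g$-gon faces, so it carries a right-angled tiling diagram, of density $\vol(B_{4g}^\square)/g$. It remains to show that links with $c(L)=2g-1$ have smaller density. By Lemma \ref{gap}, it is enough that
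\[(2g-1)\Big(\Phi\Big(\frac\pi2-\frac\pi{4g-2}\Big)-\Phi\Big(\frac\pi2-\frac\pi{2g}\Big)\Big)<1.15 .\]
For $g=2$ the left side is $3(7.04700\ldots-6.67538\ldots)<1.12$. For $g\ge3$, note that $\Phi'(\pi/2-t)=2\log\tan(\pi/4+t/2)$ is convex in $t$, vanishes at $0$, and equals $\log3$ at $\pi/6$. So it is at most $2.1\,t$ on $[0,\pi/6]$, and the left side is at most
\[1.05\,\frac{\pi^2}4\Big(\frac{2g-1}{g^2}-\frac1{2g-1}\Big)\le1.05\,\frac{\pi^2}4\Big(\frac3{2g}-\frac1{g^2}\Big)\le1.05\,\frac{\pi^2}4\cdot\frac7{18}<1.01 .\]

\para{Densities above $\voct$}
By \eqref{dens}, the condition $\DD(L)\ge\voct+\epsilon$ bounds $c(L)$. Up to homeomorphism of $S$, there are only finitely many diagrams with disk faces and a bounded number of crossings. If $S$ is orientable, the links of Theorem \ref{lower} satisfy $\vol(L)>\voct c\ge\voct c(L)$ for large $m$. Their volumes, and hence their crossing numbers, tend to infinity. By \eqref{dens}, their densities tend to $\voct$ from above.
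\end{proof}

It is noted in \cite[Section 5]{ACM} that belted sums with links in $S^3$ give a dense set of densities in $[0,\voct]$ in each genus. Theorem \ref{density} shows that this interval cannot be enlarged. The following questions remain open.

\begin{ques}
Fix an orientable $S$. What is the upper limit of $(\vol(L)-\voct c(L))/(\pi|\chi|\log c(L))$ as $c(L)\to\infty$? By Theorems \ref{main} and \ref{lower}, it lies in $[1-\pi/30,\,1]$.
\end{ques}

\begin{ques}
Does every alternating $k$-uniform tiling link maximize volume among the links in the same thickened surface that have a diagram with the same list of face sizes?
\end{ques}

\end{document}
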